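\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{qn}[equation]{Question}

\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\Kc}{\mathsf{K}^{\mathrm{c}}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\oD}{\overline{\mathsf{D}}}
\newcommand{\oDb}{\overline{\mathsf{D}}{}^{\mathrm{b}}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
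\newcommand{\mfp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\modu}{\mathsf{mod}}

\title{Proxy-smallness without the telescope conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{proxy-small object, smashing subcategory, telescope conjecture, symmetric algebra}
\subjclass[2020]{18G80 (primary); 13D09, 16E35 (secondary)}

\begin{document}

\begin{abstract}
Briggs, Iyengar, and Stevenson characterize proxy-smallness by the preservation of coproducts, assuming the telescope conjecture. We determine what their coproduct condition means in general, and show that their criterion is valid for all objects only if the telescope conjecture holds. For pseudo-coherent complexes we prove the criterion over every commutative ring. In contrast, we show that it fails for a finite dimensional module over a finite dimensional symmetric algebra.
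\end{abstract}

\maketitle

\section{Introduction}

An object $P$ of a triangulated category is proxy-small if the compact objects that it builds in finitely many steps suffice to build $P$ back, with the help of coproducts. The notion is due to Dwyer, Greenlees, and Iyengar \cite{DGIa,DGIb}, and by a theorem of Pollitz \cite{Pol} it detects complete intersections. Briggs, Iyengar, and Stevenson \cite{BIS} found a description of it resembling the definition of compactness. For an object $P$ of an enhanced compactly generated triangulated category $\sfK$, with derived endomorphism ring $E$, consider the functor
\[
\Phi_P=\RHom_\sfK(P,-)\otimes_E P\colon \sfK\longrightarrow\sfK .
\]
They prove that $P$ is proxy-small exactly when $\Phi_P$ preserves coproducts and $\loc(P)$ is generated by compact objects of $\sfK$ \cite[Theorem 4.3]{BIS}. If $\sfK$ satisfies the telescope conjecture the second condition is redundant, and one is left with what we shall call the \emph{coproduct criterion}:
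\[
P\text{ is proxy-small}\iff \Phi_P\text{ preserves coproducts}.
\]
Hrbek, Lank, Le Gros, and Pavon \cite{HLLP} have since proved an analogue of the theorem for $t$-structures, which also has compact generation among its conditions. In this article we work out what happens when such hypotheses are removed.

We first identify the right hand side of the criterion, with no assumption on $\sfK$ or $P$. The functor $\Phi_P$ preserves coproducts if and only if each map from a compact object to $P$ factors as $c\to Q\to c'\to P$, with $Q$ in $\thick(P)$ and $c'$ compact (Theorem~\ref{thm:coproducts}). Over a ring this amounts to the invertibility of one evaluation map. Every smashing subcategory is generated by such an object, so the coproduct criterion for all objects of $\sfK$ is equivalent to the telescope conjecture (Theorem~\ref{thm:smashing}). In general, the additional property needed for proxy-smallness is a form of Nakayama's lemma (Theorem~\ref{thm:nakayama}).

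The objects that witness this equivalence are large, whereas in applications $P$ is usually a complex of finitely generated modules. The real question is whether the criterion holds for these, and we answer it in both the commutative and the noncommutative setting. Over an arbitrary commutative ring the criterion holds for every pseudo-coherent complex (Corollary~\ref{cor:pseudo}), although the telescope conjecture can fail there \cite{Kel}. Without commutativity even very strong finiteness conditions do not help. Our main result, Theorem~\ref{thm:main}, gives over every field a finite dimensional algebra and a finite dimensional module $M$ such that $\Phi_M$ preserves coproducts and $M$ is not proxy-small. If the field is not algebraic over a finite field then the algebra can be taken to be symmetric.

The construction starts from Keller's counterexample to the telescope conjecture \cite{Kel}, and from the skew Laurent extension of it that Frolov \cite{Fro} used to produce a smooth category that is not compactly generated. Frolov also announces there a smooth and proper counterexample to the telescope conjecture. Our problem requires something different, since over a smooth algebra every finite dimensional complex is compact. The new ingredient is a way of realizing an infinite mapping telescope, modulo a compactly generated subcategory, by a bounded complex of finite dimensional modules.

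\section{Almost proxy-small objects}

Throughout $\sfK$ is a compactly generated stable $\infty$-category and $\Kc$ is its subcategory of compact objects. Factorizations of maps are understood in the homotopy category, and tensor products of complexes are derived. An exact functor between such categories is \emph{geometric} if it preserves coproducts and compact objects. A \emph{localization} is an exact functor having a fully faithful right adjoint. A localizing subcategory is \emph{smashing} if its inclusion has a coproduct preserving right adjoint, and the \emph{telescope conjecture} for $\sfK$ asserts that all smashing subcategories are generated by objects of $\Kc$.

We use the following standard facts about a thick subcategory $\sfN\subseteq\Kc$; see \cite[\S\S1--2]{NeeK}.
\begin{itemize}
\item[(F1)] An object $X$ lies in $\loc(\sfN)$ if and only if every map from a compact object to $X$ factors through an object of $\sfN$.
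\item[(F2)] The subcategory $\loc(\sfN)$ is smashing. The quotient $\sfK/\loc(\sfN)$ is compactly generated, $\Kc/\sfN$ embeds fully faithfully in its compact objects, and the image contains $x\oplus\Sigma x$ for each compact $x$.
\end{itemize}
As in \cite{BIS}, an object $P$ is \emph{proxy-small} if it lies in $\loc(\thick(P)\cap\Kc)$.

\begin{defn}\label{defn:almost}
An object $P$ is \emph{almost proxy-small} if every map $c\to P$ with $c$ compact can be factored as
\[
c\longrightarrow Q\longrightarrow c'\longrightarrow P
\qquad\text{with } Q\in\thick(P)\text{ and }c'\in\Kc .
\]
\end{defn}

By (F1), $P$ is proxy-small exactly when one can always take $Q=c'$.

To work with this definition we enlarge $\sfK$ so that $P$ becomes compact. Let $\sfA$ be the thick subcategory generated by $\Kc$ and $P$, and set $\sfL=\Ind(\sfA)$; see \cite[\S5.3.5]{Lur}. Let $h\colon\sfK\to\sfL$ be the restricted Yoneda functor. Let $j\colon \sfK\to\sfL$ and $r\colon\sfL\to\sfK$ be the colimit preserving extensions of $h|_{\Kc}$ and of the inclusion $\sfA\subseteq\sfK$, respectively. Then
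\[
j\dashv r\dashv h \qquad\text{and}\qquad rj\cong\id_\sfK\cong rh .
\]
The functor $j$ is an equivalence onto $\loc(h\Kc)$, and the natural map $j\cong jrh\to h$ is invertible on compact objects. The object $hP$ is compact with endomorphism ring $E$, so $\sfC=\loc(hP)$ is equivalent to $\sfD(E)$. We define $\Psi_P$ to be the composite
\[
\Psi_P\colon \sfK\xrightarrow{\ j\ }\sfL\longrightarrow\sfL/\sfC .
\]
It is exact and preserves coproducts.

\begin{lem}\label{lem:psi}
The functor $\Psi_P$ annihilates every map $Q\to c'$ with $Q\in\thick(P)$ and $c'\in\Kc$. It annihilates an object $X$ if and only if every map $c\to X$ with $c$ compact factors as $c\to Q\to c'\to X$, for some such $Q$ and $c'$. In particular, $P$ is almost proxy-small if and only if $\Psi_P(P)=0$.
\end{lem}

\begin{proof}
By naturality $jQ\to jc'\cong hc'$ factors through $hQ\in\sfC$, which proves the first claim.

Suppose that $jX\in\sfC$, and let $f\colon c\to X$ be given. By (F1) the map $jf$ factors through $hQ$ for some $Q\in\thick(P)$. Since $jX\in\loc(h\Kc)$, the map $hQ\to jX$ in turn factors through $hc'$ with $c'$ compact. Applying $r$ gives the required factorization of $f$.

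Conversely, any map from a compact object of $\sfL$ to $jX$ factors through $jf$ for some $f\colon c\to X$ with $c$ compact. If $f$ factors through $Q\to c'$ then $jf$ factors through $hQ$, as above. Hence $jX\in\sfC$ by (F1).
\end{proof}

\begin{lem}\label{lem:basic}
Let $P$ be an object of $\sfK$.
\begin{itemize}
\item[(a)] If $P$ is almost proxy-small then $\loc(P)\cap\Kc\subseteq\thick(P)$. Thus $P$ is then proxy-small if and only if $\loc(P)$ is generated by objects of $\Kc$.
\item[(b)] If $P$ lies in the localizing subcategory generated by almost proxy-small objects $P_i\in\thick(P)$, then $P$ is almost proxy-small.
\item[(c)] Geometric functors preserve proxy-small and almost proxy-small objects.
\end{itemize}
\end{lem}

\begin{proof}
In (a) the functor $\Psi_P$ vanishes on $\loc(P)$. By Lemma~\ref{lem:psi} the identity of any object of $\loc(P)\cap\Kc$ therefore factors through $\thick(P)$. In (b) the same lemma gives $\Psi_P(P_i)=0$ for all $i$, and hence $\Psi_P(P)=0$.

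For (c), let $f$ be geometric. The claim for proxy-small objects is immediate from the definition. Since $P$ is a filtered colimit of compact objects, each map from a compact object to $fP$ factors through $f(c\to P)$ for some compact $c$. Applying $f$ to a factorization of $c\to P$ proves the other claim.
\end{proof}

Part (b) shows that almost proxy-smallness depends only on $\thick(P)$ and is preserved by coproducts.

\begin{rem}
Replacing compact objects by maps between compact objects is the idea behind Krause's description of smashing subcategories \cite{Kra}. The functor $j$ is a small version of the left adjoint to the colimit functor that appears in the theory of dualizable categories \cite{Efi}.
\end{rem}

\section{Characterization of coproduct preservation}

We can now say exactly when $\Phi_P$ preserves coproducts. The implication from (ii) to (iv) below is contained in \cite[Theorem 3.5]{BIS}.

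\begin{thm}\label{thm:coproducts}
For any object $P$ of $\sfK$ the following are equivalent:
\begin{itemize}
\item[(i)] $P$ is almost proxy-small;
\item[(ii)] $\Phi_P$ preserves coproducts;
\item[(iii)] for some, equivalently every, presentation $P=\colim c_i$ as a filtered colimit of compact objects, the counit induces an isomorphism $\colim\Phi_P(c_i)\to P$;
\item[(iv)] $\loc(P)$ is smashing and $-\otimes_EP\colon\sfD(E)\to\loc(P)$ is a localization.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i), so that $jP\in\sfC$. Let $\Gamma'\to\id_\sfL\to L'$ be the localization triangle for $\sfC$. These functors preserve coproducts by (F2). Under $\sfC\simeq\sfD(E)$ the restriction of $r$ is $-\otimes_EP$, and its right adjoint is $\Gamma'h$. Thus $\Phi_P=r\Gamma'h$.

For $Z\in\sfL$ consider the triangle $r\Gamma'Z\to rZ\to rL'Z$. The first term lies in $\loc(P)$, and the last lies in $\loc(P)^\perp$ because
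\[
\RHom_\sfK(P,rL'Z)\cong\RHom_\sfL(jP,L'Z)=0 .
\]
So this is the localization triangle of $rZ$ with respect to $\loc(P)$. Taking $Z=jX$ shows that the acyclization functor is $r\Gamma'j$, which preserves coproducts. Taking $Z=hX$ shows that the counit $\Phi_P(X)\to X$ is invertible for $X\in\loc(P)$. This proves (iv).

Assume (iv). Then the counit is invertible on $\loc(P)$, and $\Phi_P$ always vanishes on $\loc(P)^\perp$. So $\Phi_P$ is the acyclization functor of a smashing subcategory, and (ii) holds.

If (ii) holds then the exact functor $\Phi_P$ preserves all colimits. The counit is invertible at $P$, and this gives (iii) for every presentation.

Finally, assume (iii) for one presentation. A map $c\to P$ with $c$ compact then factors as $c\to\Phi_P(c_i)\to c_i\to P$ for some $i$. The $E$-module $\RHom_\sfK(P,c_i)$ is a filtered colimit of perfect modules, so $\Phi_P(c_i)$ is a filtered colimit of objects of $\thick(P)$. The map from $c$ factors through one of these, proving (i).
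\end{proof}

\begin{cor}\label{cor:evaluation}
Let $A$ be a ring and $P\in\sfD(A)$. Then $\Phi_P$ preserves coproducts if and only if the evaluation map
\[
P\otimes_A\RHom_A(P,A)\otimes_EP\longrightarrow P
\]
is an isomorphism.
\end{cor}

\begin{proof}
For perfect $c$ we have $\RHom_A(P,c)\cong c\otimes_A\RHom_A(P,A)$ naturally in $c$, so this is the map in (iii).
\end{proof}

The next result is a converse to \cite[Corollary 4.6]{BIS}. The choice of generator follows \cite[Proposition 4.13]{BIS}.

\begin{thm}\label{thm:smashing}
The smashing subcategories of $\sfK$ are exactly the subcategories $\loc(P)$ with $P$ almost proxy-small. Consequently, the coproduct criterion holds for all objects of $\sfK$ if and only if $\sfK$ satisfies the telescope conjecture.
\end{thm}

\begin{proof}
Let $\sfJ$ be smashing, with acyclization functor $\Gamma$, and set $P=\bigoplus_c\Gamma c\in\sfJ$, where $c$ runs over the isomorphism classes of compact objects. Write $X\in\sfJ$ as a filtered colimit of compact objects $c_i$. Then $X\cong\Gamma X\cong\colim\Gamma c_i$. Hence $X\in\loc(P)$, and every map $c\to X$ with $c$ compact factors as $c\to\Gamma c_i\to c_i\to X$. So $\sfJ=\loc(P)$ and, taking $X=P$, we see that $P$ is almost proxy-small. The remaining assertions follow from Theorem~\ref{thm:coproducts} and Lemma~\ref{lem:basic}(a).
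\end{proof}

For an individual object, the hypothesis can be moved from $\sfK$ to the endomorphism ring.

\begin{cor}
If $\sfD(E)$ satisfies the telescope conjecture then the coproduct criterion holds for $P$.
\end{cor}

\begin{proof}
Suppose that $P$ is almost proxy-small. Then $j$ embeds $\loc(P)$ in $\sfC\simeq\sfD(E)$, with coproduct preserving right adjoint $r$. The image is smashing, and so is generated by objects $jX$ that are compact in $\sfC$, hence in $\sfL$. As $j$ is fully faithful and preserves coproducts, these $X$ lie in $\Kc$. Now apply Lemma~\ref{lem:basic}(a).
\end{proof}

Let us say that $P$ \emph{satisfies Nakayama's lemma} if the following holds: for all geometric functors $f\colon\sfK\to\sfK'$ and $g\colon\sfK'\to\sfK''$ such that $g$ annihilates no non-zero compact object, $gfP=0$ implies $fP=0$.

\begin{thm}\label{thm:nakayama}
An object $P$ is proxy-small if and only if $\Phi_P$ preserves coproducts and $P$ satisfies Nakayama's lemma.
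\end{thm}

\begin{proof}
Set $\sfN=\thick(P)\cap\Kc$. If $P$ is proxy-small then $\Phi_P$ preserves coproducts by Theorem~\ref{thm:coproducts}. If moreover $gfP=0$ then $gf\sfN=0$, so $f\sfN=0$, and hence $fP=0$.

Conversely, assume the two conditions. Since $\loc(P)$ is smashing, the quotient functors
\[
\sfK\xrightarrow{\ f\ }\sfK/\loc(\sfN)\xrightarrow{\ g\ }\sfK/\loc(P)
\]
are geometric. If $x$ is compact and $gx=0$, use (F2) to write $x\oplus\Sigma x\cong fc$ with $c\in\Kc$. Then $c\in\loc(P)$, so $c\in\sfN$ by Lemma~\ref{lem:basic}(a), and $x=0$. As $gfP=0$ we conclude that $fP=0$, that is, $P\in\loc(\sfN)$.
\end{proof}

\begin{ex}\label{ex:valuation}
This is a variant of Keller's example \cite{Kel}. Let $k$ be a field and let $V$ be the union of the discrete valuation rings $k[s_n]_{(s_n)}$, where $s_n=s^{1/2^n}$. It is a valuation domain with residue field $k$, and its maximal ideal $\mfm=\bigcup s_nV$ is flat and idempotent. The inclusions
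\[
s_nV\subseteq s_{n+1}\mfm\subseteq s_{n+1}V\subseteq\mfm
\]
show that $\mfm$ is almost proxy-small in $\sfD(V)$. It is not proxy-small, since $-\otimes_Vk$ annihilates $\mfm$ but no non-zero perfect complex.
\end{ex}

\section{The commutative setting}

Over a commutative ring it is enough to test Nakayama's lemma on residue fields. The argument below is close to those of Thomason \cite{Tho} on tensor nilpotence and of Hrbek \cite{Hrb}, who relates the telescope conjecture for schemes to residue fields and stalks.

\begin{thm}\label{thm:commutative}
Let $R$ be a commutative ring. An object $P$ of $\sfD(R)$ is proxy-small if and only if $\Phi_P$ preserves coproducts and $P_\mfp=0$ for every prime $\mfp$ with $P\otimes_Rk(\mfp)=0$.
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{thm:nakayama}, applied to base change along $R\to R_\mfp\to k(\mfp)$. Assume the two conditions, and set
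\[
\sfJ=\loc(P),\qquad S=\{\mfp\mid P\otimes_Rk(\mfp)\neq0\}.
\]
By Theorem~\ref{thm:coproducts} both $\sfJ$ and $\sfJ^\perp$ are localizing, and so they are tensor ideals. Thus if $\eta\colon R\to L$ is the localization of $R$ away from $\sfJ$, then $X\otimes_R\eta$ is the localization of $X$. Note also that $k(\mfp)\in\sfJ$ for $\mfp\in S$, as it is a summand of a shift of $P\otimes_Rk(\mfp)$.

Let $\mathcal F$ be the set of ideals $\mfa$ with $R/\mfa\in\sfJ$. An ideal $\mfa$ lies in $\mathcal F$ exactly when the class of $\eta$ in $H^0(R/\mfa\otimes_RL)$ is zero. So if a filtered union of ideals lies in $\mathcal F$, then one of its terms does. In particular, every ideal in $\mathcal F$ contains a finitely generated ideal in $\mathcal F$.

We claim that $\mfa\in\mathcal F$ whenever all primes containing $\mfa$ lie in $S$. If not, Zorn's lemma gives an ideal $\mfp\supseteq\mfa$ maximal among those outside $\mathcal F$. For $a\notin\mfp$ the last term of
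\[
0\longrightarrow R/(\mfp:a)\xrightarrow{\ a\ }R/\mfp\longrightarrow R/(\mfp+aR)\longrightarrow0
\]
lies in $\sfJ$. Hence the first does not, and $(\mfp:a)=\mfp$. It follows that $\mfp$ is prime and that every $a\notin\mfp$ acts invertibly on $R/\mfp\otimes_RL$. Then $k(\mfp)\otimes_RL\cong R/\mfp\otimes_RL\ne0$, contradicting $\mfp\in S$.

Let $\sfN$ be the thick subcategory generated by the Koszul complexes on finite sequences that generate an ideal $\mfa\in\mathcal F$. Such a complex has bounded cohomology annihilated by $\mfa$, so $\sfN\subseteq\sfJ$. By Lemma~\ref{lem:basic}(a) it suffices to prove that $\sfJ=\loc(\sfN)$, or equivalently that $\sfN^\perp\subseteq\sfJ^\perp$.

Let $Z\in\sfN^\perp$ have no cohomology below degree $n$. Mapping Koszul complexes to $Z$ shows that $\Hom_R(R/\mfa,H^nZ)=0$ for all finitely generated $\mfa\in\mathcal F$, and hence for all $\mfa\in\mathcal F$. If an element of $H^nZ$ vanishes at every prime outside $S$, then its annihilator lies in $\mathcal F$ by the claim, so the element is zero. Therefore
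\[
Z\longrightarrow\prod_{\mfp\notin S}Z_\mfp
\]
is injective on $H^n$. The target lies in $\sfJ^\perp\subseteq\sfN^\perp$, because $P_\mfp=0$ for $\mfp\notin S$. So the fibre $Z_1$ lies in $\sfN^\perp$ and has no cohomology below degree $n+1$, and $\RHom_R(P,-)$ inverts $Z_1\to Z$. Iterating, we get a tower with $\holim Z_i=0$ whose maps are all inverted by $\RHom_R(P,-)$. Hence $Z\in\sfJ^\perp$.

Now take $Z$ to be the localization of $R$ away from $\loc(\sfN)$. By (F2) its cohomology is the filtered colimit of the cohomology of the localizations of $R$ away from finitely many of the Koszul complexes. These are tensor products of \v Cech complexes, which consist of flat modules in non-negative degrees. So $Z$ has no negative cohomology, and $Z\in\sfJ^\perp$. Since $\sfN^\perp=\loc(Z)$ and $\sfJ^\perp$ is localizing, we are done.
\end{proof}

Recall that a complex is \emph{pseudo-coherent} if it is quasi-isomorphic to a bounded above complex of finitely generated projective modules.

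\begin{cor}\label{cor:pseudo}
A pseudo-coherent complex $P$ over any commutative ring is proxy-small if and only if $\Phi_P$ preserves coproducts.
\end{cor}

\begin{proof}
If $P_\mfp\neq0$ then its top cohomology is finitely generated, so $P\otimes_Rk(\mfp)\ne0$.
\end{proof}

As an application we extend descent of proxy-smallness, known for noetherian rings by \cite{Let} and \cite[\S4]{BIS}, to all commutative rings.

\begin{cor}
Let $R\to R'$ be a faithfully flat map of commutative rings, and let $P$ be a pseudo-coherent $R$-complex with bounded cohomology. Then $P$ is proxy-small if and only if $R'\otimes_RP$ is proxy-small in $\sfD(R')$.
\end{cor}

\begin{proof}
Under these hypotheses $\RHom_R(P,R)$ and $\RHom_R(P,P)$ commute with flat base change, and hence so does the evaluation map. Now combine Corollaries~\ref{cor:evaluation} and \ref{cor:pseudo}.
\end{proof}

\section{Telescopes in bounded derived categories}

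In this section we reproduce Example~\ref{ex:valuation} inside the bounded derived category of a finite dimensional algebra $B\otimes_kT$. The factor $B$ supplies an endomorphism that is conjugate to its own square by an isomorphism of degree one. The factor $T$ supplies a finite dimensional model for an infinite coproduct of shifts.

Fix a field $k$ and an element $q\in k$ with $q^n\neq1$ for all $n\geq1$. The value $q=0$ is allowed. Undecorated tensor products are over $k$, modules are right modules, and paths are composed from right to left. We denote a vertex of a quiver and the corresponding projective module by the same symbol, so that an arrow $v\to w$ is also a map of projectives.

Each algebra $A$ in this section comes with a perfect complex $N_A$, and we set
\[
\oD(A)=\sfD(A)/\loc(N_A),\qquad
\oDb(A)=\Db(\modu A)/\bigl(\Db(\modu A)\cap\loc(N_A)\bigr).
\]
The exact functor $\oDb(A)\to\oD(A)$ has trivial kernel and so reflects isomorphisms. We will not need it to be full or faithful.

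Let $B$ be given by the quiver with vertices $a_0,a_1,b_0,b_1,c_0,c_1,c_2$ and arrows
\begin{gather*}
x,y\colon a_0\to a_1,\qquad x,y\colon b_0\to b_1,\qquad x,y\colon c_0\to c_1,\qquad x,y\colon c_1\to c_2,\\
f\colon a_i\to b_i,\qquad g\colon b_i\to c_i,\qquad w\colon a_i\to c_{2i}\qquad(i=0,1),
\end{gather*}
with the following relations, imposed wherever they make sense:
\begin{gather*}
fx=xf,\quad fy=yf,\quad gx=xg,\quad gy=yg,\quad gf=0,\\
xy=yx,\quad wx=x^2w,\quad wy=y^2w .
\end{gather*}
The quiver is acyclic, so $B$ is finite dimensional and has finite global dimension. Let $N_B$ be the direct sum of the cones of the four arrows $x$, the cone of $w\colon a_0\to c_0$, the projectives $b_0$ and $b_1$, and the two complexes $a_i\to b_i\to c_i$. This way of encoding relations is modelled on \cite{NRS}.

\begin{lem}\label{lem:B}
In $\oDb(B)$ set $t=x^{-1}y\colon a_0\to a_0$. There is an isomorphism $u\colon a_0\to\Sigma a_0$ with $ut=(\Sigma t)^2u$.
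\end{lem}

\begin{proof}
Set $t'=x^{-1}y\colon c_0\to c_0$. For $i=0,1$ there are chain maps
\[
\Sigma a_i\longleftarrow\cone(a_i\xrightarrow{f}b_i)\xrightarrow{\ g\ }c_i .
\]
They commute with $x$ and $y$, and they are invertible in $\oDb(B)$. So they yield an isomorphism $v\colon c_0\to\Sigma a_0$ with $vt'=(\Sigma t)v$. Next, $x^2t'^2=xyt'=yxt'=y^2$, and hence
\[
x^2t'^2w=y^2w=wy=wxt=x^2wt .
\]
Cancelling $x^2$ gives $t'^2w=wt$, and we may take $u=vw$.
\end{proof}

Let $T$ be given by the quiver with vertices $d_1,d_2,d_3$, a loop $\epsilon$ at each of $d_1$ and $d_2$, and arrows $\beta,\gamma\colon d_1\to d_2$ and $\delta\colon d_2\to d_3$, with relations
\[
\epsilon^2=0,\qquad\epsilon\beta=\beta\epsilon,\qquad\epsilon\gamma=q\gamma\epsilon,\qquad\delta\beta=\delta\gamma .
\]
Let $N_T=\cone(\beta)\oplus\cone(\delta)$, and let $p\colon d_1\to W$ be the projection onto the simple top. The scalar $q$ prevents a sequence of syzygies from returning to its starting point, as in \cite{LS}.

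\begin{lem}\label{lem:T}
There is a map $\iota\colon\Sigma W\to W$ in $\oDb(T)$ such that the maps $p_n\colon\Sigma^nd_1\to W$, defined by $p_0=p$ and $p_{n+1}=\iota\circ\Sigma p_n$, induce an isomorphism
\[
\bigoplus_{n\geq0}\Sigma^nd_1\xrightarrow{\ \sim\ }W\qquad\text{in }\oD(T).
\]
If $q\ne0$ then $T$ is Iwanaga--Gorenstein.
\end{lem}

\begin{proof}
Write $e_i$ for the trivial path at $d_i$. The projective $d_1$ has basis $e_1,\epsilon$, and $d_2$ has basis $e_2,\epsilon,\beta,\gamma,\beta\epsilon,\gamma\epsilon$. For $\lambda\in k$ the map $\gamma-\lambda\beta\colon d_1\to d_2$ is injective, and its cokernel $C_\lambda$ has basis $e_2,\epsilon,\beta,\beta\epsilon$. Let $M_\lambda$ be the two dimensional module generated by an element $m$ at $d_2$, with $m\gamma=\lambda m\beta$ and with the loops acting as zero. In $C_\lambda$ we have $\epsilon\gamma=q\lambda\,\epsilon\beta$, so the submodule generated by $\epsilon$ gives an exact sequence
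\[
0\longrightarrow M_{q\lambda}\longrightarrow C_\lambda\longrightarrow M_\lambda\longrightarrow0 .
\]
In $\oD(T)$ the maps $\beta$ and $\delta$ are invertible and $\gamma=\beta$. Hence $C_\lambda\in\loc(N_T)$ for $\lambda\neq1$. Splicing the sequences above gives a resolution $\cdots\to C_{q^3}\to C_{q^2}\to C_q$ of $M_q$. As no $q^n$ equals $1$, we conclude that $M_q\in\loc(N_T)$.

The radical of $d_3$ is isomorphic to $C_1$ via $\delta$, so $\delta\epsilon T\cong M_q$. Thus the composite
\[
d_1\xrightarrow{\ \delta\beta\ }d_3\longrightarrow d_3/\delta\epsilon T
\]
is invertible in $\oDb(T)$. It factors through $p$, because $\delta\beta\epsilon=\delta\epsilon\beta$. So $p$ is a split monomorphism in $\oDb(T)$. The kernel of $p$ in $\modu T$ is $W$, which gives a triangle
\[
d_1\xrightarrow{\ p\ }W\xrightarrow{\ \theta\ }\Sigma W\longrightarrow\Sigma d_1 .
\]
This triangle splits in $\oDb(T)$, and we let $\iota$ be a section of $\theta$.

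Let $c$ be compact in $\oD(T)$ and let $H=\Hom^*(c,W)$ be the graded group of maps in that category. Then $\theta$ and $\iota$ act on $H$ with $\theta\iota=1$, and $p$ identifies $\Hom^*(c,d_1)$ with $\ker\theta$. The homotopy colimit of $W\to\Sigma W\to\Sigma^2W\to\cdots$ along $\theta$ is acyclic, so $\theta$ acts locally nilpotently on $H$. It follows that
\[
H=\bigoplus_{n\ge0}\iota^n(\ker\theta).
\]
Indeed, the summands span by induction on the order of nilpotence, using $\xi=(\xi-\iota\theta\xi)+\iota\theta\xi$. They are independent because $\theta^n$ annihilates $\iota^i(\ker\theta)$ for $i<n$ and is a left inverse of $\iota^n$. Since $c$ was arbitrary, this proves the first assertion.

For the second we use \cite[Theorem 3.3]{Che}: a triangular matrix algebra with Gorenstein diagonal entries is Gorenstein if the off-diagonal bimodule is finitely generated and of finite projective dimension on both sides. If $q\neq0$ then $e_2Te_1$ is free on $\beta,\gamma$ over $k[\epsilon]/(\epsilon^2)$ on either side, so $(e_1+e_2)T(e_1+e_2)$ is Gorenstein. The algebra $T$ is glued from this algebra and $k$ along $C_1$, which has projective dimension one.
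\end{proof}

Now set
\[
A=B\otimes T,\qquad N_A=(N_B\otimes T)\oplus(B\otimes N_T),\qquad X=a_0\otimes d_1 .
\]
If $Z\in\loc(N_B)$ or $Z'\in\loc(N_T)$ then $Z\otimes Z'\in\loc(N_A)$. So the tensor product descends to compatible bifunctors $\oDb(B)\times\oDb(T)\to\oDb(A)$ and $\oD(B)\times\oD(T)\to\oD(A)$. They are exact in each variable, and the second preserves coproducts in each variable. Put $\alpha=(\Sigma t)u\colon a_0\to\Sigma a_0$. We also write $t$, $u$ and $\alpha$ for the induced maps on $X$.

\begin{prop}\label{prop:telescope}
There is a map $\pi\colon Q\to X$ in $\Db(\modu A)$ such that, in $\oD(A)$, the endomorphism $t$ factors through $\pi$ and
\[
Q\cong\hocolim\bigl(X\xrightarrow{\ \alpha\ }\Sigma X\xrightarrow{\ \Sigma\alpha\ }\Sigma^2X\longrightarrow\cdots\bigr).
\]
\end{prop}

\begin{proof}
For $\phi\colon a_0\to\Sigma a_0$ in $\oDb(B)$, let $\phi^\sharp$ be the endomorphism
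\[
a_0\otimes W\xrightarrow{\ \phi\otimes1\ }\Sigma a_0\otimes W\cong a_0\otimes\Sigma W\xrightarrow{\ 1\otimes\iota\ }a_0\otimes W
\]
in $\oDb(A)$. Let $Y_\phi$ be a cone of $1-\phi^\sharp$ in $\oDb(A)$, and let $\kappa_\phi$ be the composite of $1\otimes p\colon X\to a_0\otimes W$ with the map to $Y_\phi$.

By Lemma~\ref{lem:T}, in $\oD(A)$ we have $a_0\otimes W\cong\bigoplus_{n\ge0}\Sigma^nX$, and $\phi^\sharp$ maps the $n$th summand to the next one by $\pm\Sigma^n\phi$. The signs can be removed by rescaling the summands with $n>0$. So in $\oD(A)$ the object $Y_\phi$ is the homotopy colimit of $X\to\Sigma X\to\cdots$ along $\phi$, and $\kappa_\phi$ is the structure map from the first term. In particular $\kappa_u$ is invertible in $\oD(A)$, and hence in $\oDb(A)$.

Lemma~\ref{lem:B} says that $(\Sigma t)\alpha=ut$, and therefore
\[
(t\otimes1)(1-\alpha^\sharp)=(1-u^\sharp)(t\otimes1)
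\]
in $\oDb(A)$. Completing this square to a map of triangles gives $\tau\colon Y_\alpha\to Y_u$ with $\tau\kappa_\alpha=\kappa_ut$. Thus $t$ factors through the map $\kappa_u^{-1}\tau\colon Y_\alpha\to X$ of $\oDb(A)$. Represent this map by a fraction $Y_\alpha\leftarrow Q\xrightarrow{\pi}X$ in $\Db(\modu A)$, whose left leg becomes invertible. Then $\pi$ has the required properties.
\end{proof}

\begin{thm}\label{thm:complex}
The object $P=Q\oplus N_A$ of $\Db(\modu A)$ is almost proxy-small, but not proxy-small, in $\sfD(A)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:psi} the functor $\Psi_P$ annihilates the identity of $N_A$. So it factors through an exact coproduct preserving functor on $\oD(A)$. By the same lemma it annihilates $\pi$, hence $t$, and hence $\alpha$. By Proposition~\ref{prop:telescope} the object $\Psi_P(Q)$ is then a homotopy colimit of zero maps. Thus $\Psi_P(P)=0$, and $P$ is almost proxy-small.

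It remains to show that $P$ violates Nakayama's lemma. Let $(V,\mfm)$ be as in Example~\ref{ex:valuation}, and let $\sigma$ be the $k$-algebra automorphism of $V$ with $\sigma(s_n)=s_n^2$. Form the skew Laurent ring
\[
R=\bigoplus_{n\in\mathbb Z}z^nV,\qquad zv=\sigma(v)z\quad\text{for }v\in V .
\]
This is a local form of the ring in \cite{Fro}, but we regard it as a dg algebra with zero differential and with $z$ in cohomological degree one.

Define a representation of $B$ in right dg $R$-modules by
\[
a_i\mapsto R,\qquad b_i\mapsto\cone(\id_R),\qquad c_i\mapsto\Sigma R .
\]
Here $f$ and $g$ act as the maps of the short exact sequence $R\to\cone(\id_R)\to\Sigma R$, the arrows $x$ act as identities, and $y$ and $w$ act as left multiplication by $s$ and $z$, respectively. The relations hold, the last one because $zs=s^2z$. Define a representation of $T$ by putting $k$ at each vertex, with $\beta,\gamma,\delta$ acting as $1$ and the loops as $0$. The tensor product of the two is a dg $A$-$R$-bimodule that is perfect over $R$, so it defines a geometric functor $\rho\colon\sfD(A)\to\sfD(R)$.

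By construction $\rho(N_A)=0$, so $\rho$ factors through $\oD(A)$. It sends $X$ to $R$, the map $t$ to left multiplication by $s$, and $u$ to an isomorphism. Hence $\rho(P)$ is the homotopy colimit of a sequence $R\to\Sigma R\to\cdots$ of maps that are injective on cohomology. In particular $\rho(P)\ne0$.

Let $\overline R=R/R\mfm=k[z^{\pm1}]$. The geometric functor $-\otimes_R\overline R$ annihilates $\rho(t)$, and therefore annihilates $\rho(P)$. Suppose that it annihilates a compact object $C$. As $R$ is free over $V$, we have $C\otimes_Vk\cong C\otimes_R\overline R=0$. Since $\mfm$ is flat this forces $H^n(C)\mfm=H^n(C)$ for all $n$. The valuation ring $V$ is coherent, so the dg modules whose cohomology is finitely presented over $V$ in each degree form a thick subcategory. This contains $R$, and hence $C$. The usual Nakayama lemma now gives $C=0$. By Theorem~\ref{thm:nakayama}, $P$ is not proxy-small.
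\end{proof}

\section{Modules over symmetric algebras}

We finish by replacing the complex of Theorem~\ref{thm:complex} with a module, and the algebra with a symmetric one. Passing to a syzygy would change the thick subcategory, so we first enlarge the algebra.

\begin{lem}\label{lem:module}
Let $\Lambda$ be a finite dimensional $k$-algebra, and suppose $P\in\Db(\modu\Lambda)$ is almost proxy-small but not proxy-small. Then there are a finite dimensional symmetric algebra $\Pi$ and a finite dimensional $\Lambda\otimes\Pi$-module with the same two properties.
\end{lem}

\begin{proof}
We may assume that $P$ is a complex of finite dimensional modules in degrees $0,\dots,n$. Let $m=n+2$, and let $\Pi$ be the symmetric Nakayama algebra given by an oriented $m$-cycle modulo the paths of length $m+1$. Index its simple modules $S_i$ and their projective covers $\Pi_i$ by $\mathbb Z/m$, so that $\Omega^2S_i\cong S_{i+1}$. The minimal projective resolution $F$ of $S_0$ then has $F_l=\Pi_{\lceil l/2\rceil}$.

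Periodicity gives a map $S_0\to\Sigma^{2m}S_0$ with perfect cone $K$. Its mapping telescope is acyclic, so $S_0\in\loc(K)$. The object $P\otimes K$ is almost proxy-small by Lemma~\ref{lem:basic}(c), and hence so is $P\otimes S_0$ by Lemma~\ref{lem:basic}(b). The $\Lambda$-module $\Lambda/\rad\Lambda$ is proxy-small, so by Lemma~\ref{lem:basic}(c) the module
\[
H'=(\Lambda/\rad\Lambda)\otimes(\Pi_0\oplus\dots\oplus\Pi_{m-2})
\]
is too. Thus $P'=(P\otimes S_0)\oplus H'$ is almost proxy-small.

Let $S'$ be the simple left $\Pi$-module at the vertex $m-1$. The geometric functor $-\otimes_\Pi S'\colon\sfD(\Lambda\otimes\Pi)\to\sfD(\Lambda)$ annihilates $H'$. It sends $P\otimes S_0$ to a non-empty coproduct of shifts of $P$, as $\Pi_{m-1}$ occurs in $F$. If $P'$ were proxy-small then $\loc(P)$ would be generated by compact objects, contrary to Lemma~\ref{lem:basic}(a).

The complex $P\otimes F$ represents $P\otimes S_0$ and is exact in negative degrees. Its terms in non-negative degrees are sums of modules $P^i\otimes F_l$ with $l\le i\le n$, so they form a subcomplex lying in $\thick(H')$. The quotient is quasi-isomorphic to $\Sigma H$ for a finite dimensional module $H$. Hence $\thick(H\oplus H')=\thick(P')$, and $H\oplus H'$ is the desired module.
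\end{proof}

\begin{thm}\label{thm:main}
For every field $k$ there are a finite dimensional $k$-algebra $\Lambda$ and a finite dimensional $\Lambda$-module $M$, with derived endomorphism ring $E$, such that
\[
\RHom_\Lambda(M,-)\otimes_EM\colon\sfD(\Lambda)\longrightarrow\sfD(\Lambda)
\]
preserves coproducts and $M$ is not proxy-small. If $k$ is not algebraic over a finite field, then $\Lambda$ can be chosen to be symmetric.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:coproducts} we need a module that is almost proxy-small and not proxy-small. For the first assertion take $q=0$, and apply Lemma~\ref{lem:module} to the complex $P$ of Theorem~\ref{thm:complex}.

If $k$ is not algebraic over a finite field, choose instead $q\in k^\times$ of infinite order. Then $B$ and $T$ are both Gorenstein, by Lemma~\ref{lem:T}, so the $k$-linear dual $A^*=B^*\otimes T^*$ has finite projective dimension as a left $A$-module. The trivial extension $A'=A\ltimes A^*$ is symmetric, and $P\otimes_AA'$ lies in $\Db(\modu A')$. By Lemma~\ref{lem:basic}(c) this object is almost proxy-small. It is not proxy-small, because base change along $A'\to A$ recovers $P$. Now apply Lemma~\ref{lem:module}, noting that a tensor product of symmetric algebras is symmetric.
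\end{proof}

Together with Theorem~\ref{thm:coproducts} and Lemma~\ref{lem:basic}(a), this yields a very finite failure of the telescope conjecture.

\begin{cor}
There is a finite dimensional symmetric algebra whose derived category has a smashing subcategory that is generated by one finite dimensional module, but not by perfect complexes.\qed
\end{cor}

The restriction on the field is used only to make $T$ Gorenstein, and we do not know whether it is necessary.

\begin{qn}
Does the coproduct criterion hold for finite dimensional modules over finite dimensional symmetric algebras when the ground field is finite?
\end{qn}

\end{document}
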